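# Decoupling for tangent surfaces from one Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemp proved $\ell^2(L^p)$ decoupling, $2\le p\le 6$, for the tangent surface of a $C^4$ curve in $\mathbb R^3$ with nonvanishing torsion. We give a one-page proof. It treats every curve, and every distance from the singular edge, in a single iteration, and it needs only $C^3$ regularity. The only input is the Bourgain–Demeter theorem for the circular cone, which Kemp also uses. A short supplement reduces the input to the parabola.

## 1. Statement

Let $\phi\in C^3([0,1];\mathbb R^3)$ satisfy $\det(\phi',\phi'',\phi''')\ne0$ everywhere. Fix $C_0\ge1$ and let $0<\delta\le1$.

A *layer* is an interval $S=[\sigma,2\sigma]$ with $\delta^{1/3}\le\sigma\le1$, or else the *inner layer* $S=[0,2\sigma]$ with $\sigma=\delta^{1/3}$. In both cases put
$$\rho=(\delta/\sigma)^{1/2}.$$
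Thus $\rho\le\sigma$, and $\rho=\sigma$ for the inner layer.

Divide $[0,1]$ into closed intervals $J$ with disjoint interiors and lengths between $\rho/C_0$ and $C_0\rho$. The *caps* of the layer are
$$\theta_J=\{\phi(t)+s\phi'(t)+v:\ t\in J,\ s\in S,\ v\in\mathbb R^3,\ |v|\le\delta\}.$$
All functions below lie in $L^p(\mathbb R^3)$, and $\operatorname{spec}f$ denotes the support of $\hat f$.

**Theorem 1.** *Let $2\le p\le6$ and $\varepsilon>0$. If $\operatorname{spec}f_J\subset\theta_J$ for all $J$, then*
$$\Big\|\sum_J f_J\Big\|_p\le C\rho^{-\varepsilon}\Big(\sum_J\|f_J\|_p^2\Big)^{1/2},$$
*where $C$ depends only on $\phi$, $C_0$ and $\varepsilon$.*

**Corollary 2.** *Let $\Theta$ consist of the caps of the inner layer and of all layers $[2^{-k},2^{-k+1}]$ with $\delta^{1/3}\le2^{-k}\le1$. If $f=\sum_{\theta\in\Theta}f_\theta$ with $\operatorname{spec}f_\theta\subset\theta$, then for $2\le p\le6$ and $\varepsilon>0$,*
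$$\|f\|_p\le C(\phi,C_0,\varepsilon)\,\delta^{-\varepsilon}\Big(\sum_{\theta\in\Theta}\|f_\theta\|_p^2\Big)^{1/2}.$$

*Proof.* There are $O(\log(2/\delta))$ layers, and $\rho\ge\delta^{1/2}$ in each. Apply Theorem 1 to each layer and sum by Cauchy–Schwarz. ∎

Corollary 2 contains both main results of [K1]: Theorem 2, for the moment curve $(t,t^2,t^3)$, and Theorem 6, for $C^4$ curves with nonvanishing torsion. These curves satisfy our determinant condition. Kemp's intervals have length comparable to $(2^k\delta)^{1/2}$ or $\delta^{1/3}$, which is our $\rho$. His caps are thickened vertically or along the binormal, so they lie inside ours.

Kemp treats the caps as a partition of the $\delta$-neighbourhood of the surface, and takes $f_\theta$ to be the Fourier restrictions of $f$ to its cells. For the moment curve his caps are disjoint up to null sets. For a general curve they can overlap, and Corollary 2 holds however the overlaps are assigned to cells.

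## 2. Previous proofs, and what is new

Bourgain and Demeter [BD] proved decoupling for paraboloids and cones. I know of two proofs for tangent surfaces, both due to Kemp.

The proof in [K1] first treats the moment surface. It uses cylinder decoupling on the inner layer. On the layer $s\sim1$ it iterates cone decoupling, comparing sectors of the cone with caps at each step. It reaches the other layers by rescaling and a further cylinder decoupling. A second induction on scales then transfers the result to general curves. That induction distinguishes three ranges of $s$ and requires a nonlinear change of the parameters $(t,s)$.

The later paper [K2] treats ruled hypersurfaces in all dimensions, using parabolic cylinders and thin ranges of $s$. It too treats the moment surface first, converts rectilinear pieces back into caps at each step, and passes to general curves by a second induction. In $\mathbb R^3$, the constants of both papers depend on the $C^4$ norm of $\phi$.

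The general theorems of Li–Yang [LY] and Guth–Maldague–Oh [GMO] concern smooth graphs and $p\le4$. They do not contain this result, in which $p$ goes up to $6$ and the surface is singular along $\phi$.

**The new contribution is the proof.** It has no preliminary theorem for a model surface, no second induction, no change of parameters, no reduction of one layer to another, and no Fourier projections. It also lowers the regularity from $C^4$ to $C^3$. Two choices make this possible.

1. We refine intervals by a fixed ratio $K$, so the surface has to be approximated only to the fixed accuracy $K^{-2}$. Taylor's theorem provides this for any curve at all but boundedly many scales. The exceptional scales cost only a constant.
2. We approximate the parametrization of the surface, not its equation. A point with parameter $u$ then lands near the ray of the cone with the same parameter $u$. Caps therefore only need to be grouped, never cut.

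The observation that the surface resembles a cylinder at coarse scales and a cone at fine scales is Kemp's. Iterated local approximation goes back to Pramanik–Seeger [PS] and [BD, §§7–8]. Steps of a large fixed ratio are a standard device, used for example in [BG].

## 3. The input

Put $c(u)=(1,u,u^2/2)$. The rays through the points $c(u)$ lie on the circular cone $2\xi_1\xi_3=\xi_2^2$. For an integer $K\ge2$ and $1\le i\le K$, let $\Omega_i$ be the open $K^{-2}$-neighbourhood of the sector
$$\Sigma_i=\{r\,c(u):\ 1\le r\le2,\ (i-1)/K\le u\le i/K\}.$$
We use [BD, Theorem 1.2] in the following standard form.

**Cone decoupling.** *If $2\le p\le6$, $\varepsilon>0$ and $\operatorname{spec}g_i\subset\Omega_i$ for all $i$, then*
$$\Big\|\sum_{i=1}^K g_i\Big\|_p\le C_\varepsilon K^\varepsilon\Big(\sum_{i=1}^K\|g_i\|_p^2\Big)^{1/2}.\tag{1}$$

Inequality (1) also holds, with the same constant, whenever the spectra are compact and some affine map $A:\mathbb R^3\to\mathbb R^3$ satisfies
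$$A(\operatorname{spec}g_i)\subset\Omega_i\qquad(1\le i\le K).\tag{2}$$
For invertible $A$ this is a change of variables. A singular $A$ can be perturbed to an invertible map that still satisfies (2), because the spectra are compact and the $\Omega_i$ are open.

## 4. Proof of Theorem 1

Constants in $O(\cdot)$ depend only on $\phi$ and $C_0$. Let $K$ be a large integer, depending only on $\phi$, $C_0$ and $\varepsilon$. In particular we require $K\ge C_0$ and $K^\varepsilon\ge C_\varepsilon$. Put $\eta=K^{-3}$, and let $\omega$ be the modulus of continuity of $\phi'''$.

A *scale* is a number $\ell=K^{-j}$ with $j\ge0$ an integer. For a $K$-adic interval $Q=[a,a+\ell)\subset[0,1)$, define
$$F_Q=\sum_{J:\ \min J\in Q}f_J .$$
Then $F_Q=\sum_iF_{Q_i}$, where $Q_1,\dots,Q_K$ are the children of $Q$ from left to right.

Call the scale $\ell$ *good* if
$$\omega(2\ell)\le\eta,\qquad \rho/\ell\le\eta,\qquad \sigma/\ell\notin(\eta,\eta^{-1}).\tag{3}$$

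**Lemma 3.** *If $\ell=|Q|$ is good, then*
$$\|F_Q\|_p\le K^{2\varepsilon}\Big(\sum_{i=1}^K\|F_{Q_i}\|_p^2\Big)^{1/2}.\tag{4}$$

*Proof.* Define affine coordinates $X=(X_1,X_2,X_3)$ on $\mathbb R^3$ by
$$\xi=\phi(a)+\ell X_1\phi'(a)+\ell^2X_2\phi''(a)+\ell^3X_3\phi'''(a).$$
By the determinant condition and compactness, moving $\xi$ by $w$ moves $X$ by $O(|w|/\ell^3)$.

Let $\xi\in\operatorname{spec}F_{Q_i}$. Then $\xi=\phi(t)+s\phi'(t)+v$, where $s\in S$, $|v|\le\delta$, and $t$ lies in some $J$ with $\min J\in Q_i$. Write
$$t=a+\ell u,\qquad s=\sigma r,\qquad\lambda=\sigma/\ell .$$
We have $0\le r\le2$. Since $|J|/\ell\le C_0\eta$, we also have
$$(i-1)/K\le u\le i/K+C_0\eta\le2.\tag{5}$$

Expand $\phi(t)$ about $a$ to order three and $\phi'(t)$ to order two. The remainders are $O(\ell^3\omega(2\ell))$ and $O(\ell^2\omega(2\ell))$, so they contribute $O(\eta)$ and $O(\lambda\eta)$ to $X$. The vector $v$ contributes $O(\lambda\eta)$, because $\delta/\ell^3=\lambda(\rho/\ell)^2$. Hence
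$$X=\Big(u,\frac{u^2}2,\frac{u^3}6\Big)+\lambda r\Big(1,u,\frac{u^2}2\Big)+O\big((1+\lambda)\eta\big).\tag{6}$$
By (3), either $\lambda\le\eta$ or $\lambda\ge\eta^{-1}$.

* If $\lambda\le\eta$, put $A\xi=(1,X_1,X_2)$. Then $A\xi=c(u)+O(\eta)$.
* If $\lambda\ge\eta^{-1}$, put $A\xi=X/\lambda$. Then $A\xi=r\,c(u)+O(\eta)$. Here $\sigma>\ell>\rho$, so $S$ is not the inner layer, and therefore $1\le r\le2$.

In both cases $A$ is affine and independent of $i$. By (5), $A\xi$ lies within $O(K^{-3})$ of $\Sigma_i$, so $A\xi\in\Omega_i$ when $K$ is large. Thus (2) holds for $g_i=F_{Q_i}$, and (1) gives (4). ∎

At every scale, good or not, (4) holds with $K^{1/2}$ in place of $K^{2\varepsilon}$, by the triangle and Cauchy–Schwarz inequalities.

Let $n\ge0$ be the least integer with $K^{-n}\le\rho$. The scales $K^{-j}$ with $0\le j<n$ all exceed $\rho$. We count those that violate (3).

* The first condition fails for at most $B$ of them, where $B=B(\phi,K)$ is finite because $\omega(h)\to0$ as $h\to0$.
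* The second fails only if $\rho<\ell<K^3\rho$, so for at most $3$ of them.
* The third fails only if $K^{-3}\sigma<\ell<K^3\sigma$, so for at most $6$ of them.

Iterating from $Q=[0,1)$ through these $n$ scales therefore gives
$$\Big\|\sum_Jf_J\Big\|_p\le K^{(B+9)/2}\,K^{2\varepsilon n}\Big(\sum_{|Q|=K^{-n}}\|F_Q\|_p^2\Big)^{1/2}.$$
The points $\min J$ are $\rho/C_0$-separated, so each $F_Q$ on the right is a sum of at most $C_0+1$ of the $f_J$. Also $K^n\le K/\rho$. Consequently
$$\Big\|\sum_Jf_J\Big\|_p\le (C_0+1)^{1/2}K^{(B+9)/2}\,(K/\rho)^{2\varepsilon}\Big(\sum_J\|f_J\|_p^2\Big)^{1/2}.$$
Neither $K$ nor $B$ depends on $\delta$ or $\sigma$. Replacing $\varepsilon$ by $\varepsilon/2$ proves Theorem 1. ∎

## 5. Supplement: the parabola suffices

The proof above is complete. We now show that one preliminary cut lets it run from parabola decoupling alone, which is the input of [K2]. Cutting the rulings into short pieces is the device of [BD, §8], [D, §12.2] and [K2]. Here the number of pieces does not depend on $\delta$.

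The input is now the following. Inequality (1) holds if some affine surjection $A:\mathbb R^3\to\mathbb R^2$ maps each $\operatorname{spec}g_i$ into the $K^{-2}$-neighbourhood of the arc
$$\{(u,u^2/2):\ (i-1)/K\le u\le i/K\}.$$
This is [BD, Theorem 1.1] in the plane, integrated in a third variable using Minkowski's inequality.

Choose $\psi\in C_c^\infty((-1,1))$ with $\sum_{m\in\mathbb Z}\psi(x-m)=1$. For each $J$, put $b=\min J$ and define
$$L_J(\xi)=\frac{(\xi-\phi(b))\cdot\phi'(b)}{|\phi'(b)|^2},\qquad 
\widehat{f_{J,m}}=\psi\Big(\frac{L_J}{\eta\sigma}-m\Big)\widehat{f_J}.$$
Since $L_J$ is affine, Fourier inversion for $\psi$ expresses $f_{J,m}$ as a superposition of translates of $f_J$. This gives $\|f_{J,m}\|_p\le\|\hat\psi\|_1\|f_J\|_p$.

On $\theta_J$ we have $L_J=s+O(\rho)$, because $|t-b|\le C_0\rho$, $s\le2$ and $\delta\le\rho$. As $\rho\le\sigma$, only indices $|m|=O(\eta^{-1})$ occur. At the cost of one factor $O(K^3)$, we may therefore fix $m$ and replace every $f_J$ by $f_{J,m}$. On the new spectra,
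$$r=r_0+O(\eta+\rho/\sigma),\qquad r_0=m\eta .$$

Assume the new functions are not all zero, and change the two maps in Lemma 3 as follows.

* If $\lambda\le\eta$, put $A\xi=(X_1,X_2)$.
* If $\lambda\ge\eta^{-1}$, then $\rho/\sigma\le\eta^2$. Hence $r=r_0+O(\eta)$, and $r_0\ge1/2$ for large $K$. Put $A\xi=(X_2,X_3)/(\lambda r_0)$.

In both cases (6) gives $A\xi=(u,u^2/2)+O(\eta)$. Together with (5), this yields (4). The rest of Section 4 is unchanged.

## References

[BD] J. Bourgain and C. Demeter, *The proof of the $l^2$ decoupling conjecture*, Ann. of Math. (2) **182** (2015), 351–389.

[BG] J. Bourgain and L. Guth, *Bounds on oscillatory integral operators based on multilinear estimates*, Geom. Funct. Anal. **21** (2011), 1239–1295.

[D] C. Demeter, *Fourier Restriction, Decoupling, and Applications*, Cambridge Studies in Advanced Mathematics 184, Cambridge University Press, 2020.

[GMO] L. Guth, D. Maldague and C. Oh, *$\ell^2$ decoupling theorem for surfaces in $\mathbb R^3$*, Anal. PDE **19** (2026), 167–202.

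[K1] D. Kemp, *Decouplings for surfaces of zero curvature*, arXiv:1908.07002.

[K2] D. Kemp, *Decoupling for ruled hypersurfaces generated by a curve*, arXiv:2407.05225.

[LY] J. Li and T. Yang, *Decoupling for smooth surfaces in $\mathbb R^3$*, arXiv:2110.08441.

[PS] M. Pramanik and A. Seeger, *$L^p$ regularity of averages over curves and bounds for associated maximal operators*, Amer. J. Math. **129** (2007), 61–103.
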